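\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{xspace}
\usepackage{booktabs}
\usepackage{hyperref}
\usepackage[capitalize,noabbrev]{cleveref}
\hypersetup{colorlinks=true,allcolors=blue}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\ddim}{ddim}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\kl}{kl}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\gap}{gap}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calC}{\mathcal{C}}
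\newcommand{\calG}{\mathcal{G}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\kMedian}{\textsc{$k$-Median}\xspace}
\newcommand{\kBMedian}{\textsc{$(k,\beta)$-Median}\xspace}
\newcommand{\kBHMedian}{\textsc{$(k,\beta/2)$-Median}\xspace}

\title{Tight Bounds on Uniform Sampling for $k$-Median}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many uniform samples are needed to $(1+\eps)$-approximate \kMedian when every optimal cluster holds at least a $\beta/k$ fraction of the data. Huang, Jiang and Lou showed that $\tilde O(k^2/(\beta\eps^3))$ samples suffice in Euclidean space. We improve this to $O(k\log k/(\beta\eps^2))$, in every dimension and more generally in every metric of negative type, such as $\ell_1$. The bound is optimal up to a constant factor: for $\beta\le 1/2$, every algorithm needs that many queries, even on the real line. We also obtain the optimal bounds $\Theta(k(\ddim+\log k)/(\beta\eps^2))$ for doubling metrics and $\Theta(k\log|\calX|/(\beta\eps^2))$ for finite metrics, and a bound nearly linear in $k$ for graphs that exclude a minor. No separation between clusters is assumed.
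\end{abstract}

\section{Introduction}
\label{sec:intro}

We study the sample complexity of \kMedian. The input is a multiset $X$ of $n$ points in a metric space $(\calX,\dist)$, and one seeks a set $C\subseteq\calX$ of $k$ centers with the smallest value of
\[
\cost(X,C):=\sum_{x\in X}\dist(x,C),\qquad\text{where }\dist(x,C):=\min_{c\in C}\dist(x,c).
\]

Coresets~\cite{HM04} shrink a large instance to a size independent of $n$, but building one requires reading all of $X$. A uniform sample is much cheaper to obtain. Its weakness is that it can miss a small cluster, so any guarantee must depend on the cluster sizes. Following~\cite{MOP04,HJL23}, we measure them by one parameter.

\begin{definition}[Balanced Dataset]
For $\beta\in(0,1]$, a dataset $X$ is \emph{$\beta$-balanced} if some optimal \kMedian solution for $X$ has at least $\beta n/k$ points in each of its clusters.
\end{definition}

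Huang, Jiang and Lou~\cite{HJL23} proved that $\tilde O(k^2/(\beta\eps^3))$ uniform samples from a $\beta$-balanced dataset in $\R^d$ form a \emph{weak coreset}: every nearly optimal balanced solution for the sample is a $(1+O(\eps))$-approximation for $X$. They gave bounds quadratic in $k$ for other metrics, and an $\Omega(1/\beta)$ query lower bound for $k=2$.

Later work settled the case $k=1$. In Euclidean space the bound was lowered to $\tilde O(\eps^{-2})$~\cite{WY24,CKP26}, and then by Carmel and Krauthgamer~\cite{CK26} to the optimal $O(\eps^{-2})$. For $k\ge2$, the same paper obtains $O(k^2/(\beta\eps^2))$ under the additional assumption that removing one center raises the optimal cost by a factor $\Omega(k/\beta)$. Without such an assumption, the bounds of~\cite{HJL23} are the best we know of. This paper finds the correct dependence on $k$, $\beta$ and $\eps$ simultaneously.

\subsection{Our Results}

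We begin with the lower bound. It applies to every algorithm, including those that choose adaptively which data points to read.

\begin{theorem}[Informal version of \cref{thm:lb}]
\label{thm:intro_lb}
Let $k\ge2$, $\beta\le1/2$ and $\eps\le1/40$. An algorithm that $(1+\eps)$-approximates \kMedian on $\beta$-balanced datasets in $\R$, with probability at least $3/4$, must query $\Omega\big(\frac{k\log k}{\beta\eps^2}\big)$ data points.
\end{theorem}

Our main result is that uniform sampling attains this bound in every dimension.

\begin{theorem}[Informal version of Theorems~\ref{thm:main} and~\ref{thm:various}]
\label{thm:intro_ub}
Let $X$ be a $\beta$-balanced dataset in $\R^d$, or in any metric of negative type. With probability at least $0.9$, a set of $O\big(\frac{k\log k}{\beta\eps^2}\big)$ uniform samples from $X$ is an $\eps$-weak coreset, and hence suffices to find a $(1+O(\eps))$-approximation for \kMedian on $X$.
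\end{theorem}

Throughout, $\log k$ in an asymptotic bound stands for $\ln(ek)$. The bound has no logarithmic factor in $1/\eps$ or $1/\beta$, and for $k=1$ it is the $O(\eps^{-2})$ of~\cite{CK26}. \cref{tab:results} lists our results for all the metric spaces considered in~\cite{HJL23}. In each we save a factor of at least $\Omega(k)$, and in all but the last row the result is optimal up to a constant. For treewidth $\tw$, a gap of $O(\min\{\tw,\log k\})$ remains.

\begin{table}[ht]
\centering
\caption{Sample sizes, in units of $1/(\beta\eps^2)$ and up to constant factors. The lower bounds hold for the worst space in each class, under the conditions of \cref{thm:lb}.}
\label{tab:results}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
\toprule
Metric space & \cite{HJL23} & Our upper bound & Our lower bound\\
\midrule
Euclidean $\R^d$ & $k^2\eps^{-1}\log^2\frac{k}{\beta\eps}\log^2\frac1\eps$ & $k\log k$ & $k\log k$\\
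Negative type & -- & $k\log k$ & $k\log k$\\
Doubling & $k^2\ddim\cdot\log\frac{k}{\beta\eps}$ & $k(\ddim+\log k)$ & $k(\ddim+\log k)$\\
Finite & $k^2\log|\calX|\log\frac{k}{\beta\eps}$ & $k\log|\calX|$ & $k\log|\calX|$\\
Treewidth $\tw$ & $k^2\tw\cdot\log\frac{k}{\beta\eps}$ & $k\tw\cdot\log k$ & $k(\tw+\log k)$\\
\bottomrule
\end{tabular}
\end{table}

The notion of weak coreset is exactly that of~\cite{HJL23}. In particular, the solution computed on the sample must be balanced on the sample; they show that such a restriction cannot simply be dropped. The result of~\cite{CK26} for separated instances needs no such restriction and also covers $k$-means, so it is not subsumed by ours. Our bounds concern the number of samples, not the time needed to cluster them.

\subsection{Technical Overview}

As in~\cite{HJL23}, we fix an optimal solution $C^\star$ and bound the sampling error of $\dist(x,C)-\dist(x,C^\star)$ uniformly over the center sets $C$ that are close to $C^\star$. Scale the average optimal cost to $1$. Their analysis allows \emph{each} center of $C$ to lie at distance $O(k/\beta)$ from $C^\star$. But balancedness bounds the \emph{sum} of these distances by $O(k/\beta)$, and we keep this stronger information. At distance scale $\theta$, only $O(k/(\beta\theta))$ centers have moved, and only an $O(1/\theta)$ fraction of the points is affected by more than $\theta$. In a chaining argument these two quantities balance, which saves the factor $k$. We sum the scales by a Cauchy--Schwarz argument, so their number does not enter the bound. This already gives the results for doubling metrics and graphs.

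\paragraph{Euclidean Space}
Schoenberg's embedding~\cite{Sch38} turns Euclidean distances into squared Hilbert distances. It was used for $\ell_1$ coresets in~\cite{JKLZ24} and for uniform sampling in~\cite{CK26}, where candidates are also parametrized by their displacement from $C^\star$. With this embedding, our cost differences become, up to sign, maxima of at most $k^2$ affine functions of a displacement vector $W$ in a Hilbert ball. The standard ways to cover such maxima pay $\log k$ at every scale and then pay for the number of scales. We must pay $\log k$ only once.

To do so we cover $W$ by a random walk and reweight the walk by $e^{-\lambda\|W-V\|^2}$. A typical point $V$ of the reweighted walk must predict the maxima well, since otherwise one more step would bring it much closer to $W$. This is a static form of the perceptron argument~\cite{Nov62}. The description lengths telescope across scales, in the spirit of the chaining bounds for ellipsoids and uniformly convex sets~\cite{Tal14,vH18}. Each step picks one of the affine functions from a softmax distribution. As a result, a scale is charged only for the information about the maximizer that is gained at that scale, and these charges add up to $O(\log k)$ (\cref{lem:budget}). Finally, a spectral decomposition ensures that each direction of the space takes part in the walk for only $O(\log k)$ scales, which removes the last logarithm of $1/\eps$.

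\subsection{Related Work}

Uniform sampling under a lower bound on cluster sizes goes back to~\cite{MOP04}, with a constant approximation factor. Stable coresets, which strengthen weak ones, are studied in~\cite{CK25,CKP26,CK26}. Strong $k$-means coresets by uniform sampling from mixture models are studied in~\cite{HHX26}.

For data in a unit ball, $m$ samples give an \emph{additive} clustering error of $\tilde O(\sqrt{k/m})$~\cite{FR19,AC21,BLST23}. These bounds carry powers of $\log m$ and do not give a multiplicative guarantee. Chaining with Kullback--Leibler divergences in place of net sizes appears in~\cite{AB07,AAV18,AC21}, and \cref{lem:chaining} is a variant of it. Grouping clusters by their distance to a candidate solution is standard in coreset analysis~\cite{CSS21}. The VC dimension of balls was used for coresets in minor-free graphs in~\cite{CDRSS25}.

\section{Preliminaries}
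\label{sec:pre}

Samples are drawn independently and uniformly from $X$. We write $L:=\ln(ek)$, and all implicit constants are absolute. The first two definitions are from~\cite{HJL23}.

\begin{definition}[\kBMedian]
A set $C$ of $k$ centers is \emph{$\beta$-balanced on $Y$} if the points of $Y$ can be assigned to nearest centers so that every center receives at least $\beta|Y|/k$ of them. Let $\calC_\beta(Y)$ be the family of such sets. \kBMedian asks for a minimizer of $\cost(Y,C)$ over $\calC_\beta(Y)$, and $\OPT_\beta(Y)$ denotes the optimal value.
\end{definition}

We assume that \kBMedian on $X$ has an optimal solution. If $X$ is $\beta$-balanced, then it does, and $\OPT_\beta(X)$ is the optimal \kMedian cost.

\begin{definition}[Weak Coreset]
A multiset $S$ of points of $X$ is an \emph{$\eps$-weak coreset} for \kBMedian on $X$ if every $C\in\calC_{\beta/2}(S)$ with $\cost(S,C)\le(1+\eps)\OPT_{\beta/2}(S)$ satisfies $\cost(X,C)\le(1+O(\eps))\OPT_\beta(X)$.
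\end{definition}

\begin{definition}[Negative Type]
A metric space has \emph{negative type} if there is a map $\phi$ into a real Hilbert space with $\dist(x,y)=\|\phi(x)-\phi(y)\|^2$ for all $x,y$.
\end{definition}

Every subset of $\ell_p$ with $1\le p\le2$ has negative type~\cite{Sch38}. This includes Euclidean space.

For a probability distribution $\nu$ and a measure $\mu$ of total mass at most $1$ on a countable set, let $\KL(\nu\|\mu):=\E_\nu\ln(\nu/\mu)\ge0$. Jensen's inequality gives
\begin{equation}
\label{eq:var}
\E_\nu f\le\KL(\nu\|\mu)+\ln\int e^f\,d\mu .
\end{equation}

\section{Small Covering Rate Yields Weak Coreset}
\label{sec:main}

\begin{theorem}[Main Theorem]
\label{thm:main}
There is an absolute constant $c_0$ with the following property. Let $k\ge1$ and $\beta,\eps\in(0,1]$, and let $X$ be a dataset in a metric space of covering rate at most $\Gamma$ (\cref{def:rate}). If
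\[
m\ge c_0\cdot\frac{k\,(\Gamma+L)}{\beta\eps^2},
\]
then $m$ uniform samples from $X$ form an $\eps$-weak coreset for \kBMedian on $X$ with probability at least $0.9$.
\end{theorem}

The covering rate replaces the covering number of~\cite{HJL23}. It does not depend on $m$, $\beta$ or $\eps$, and we bound it in \cref{sec:spaces}.

\paragraph{Proof Overview}
\cref{sec:good} shows that nearly optimal balanced solutions for the sample belong to a fixed family of good center sets. \cref{sec:rate} defines the covering rate and bounds Rademacher averages in terms of it. \cref{sec:mainproof} combines the two by symmetrization.

\subsection{Good Event and Good Center Sets}
\label{sec:good}

Let $C^\star=\{a_1,\dots,a_k\}$ be optimal for \kBMedian on $X$. We call its points \emph{anchors}. Fix a balanced assignment of $X$ to nearest anchors, and let $p_j\ge p_0:=\beta/k$ be the fraction of $X$ assigned to $a_j$. Let $S=(x_1,\dots,x_m)$ be the sample, let $a_{j(i)}$ be the anchor of $x_i$, and let $m_j$ be the number of samples with anchor $a_j$. For a center set $C=\{c_1,\dots,c_k\}$, define
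\begin{gather*}
v^C_x:=\dist(x,C)-\dist(x,C^\star),\qquad \rho_l:=\dist(c_l,C^\star),\qquad \delta_j:=\dist(a_j,C),\\
\omega_i:=\max\{\dist(x_i,C^\star),\delta_{j(i)}\}.
\end{gather*}
Let $a_{\pi(l)}$ be an anchor nearest to $c_l$. The quantities $\rho_l,\delta_j,\omega_i,\pi(l)$ all depend on $C$.

Let $\xi_S$ be the event that $\cost(S,C^\star)\le100\frac mn\OPT_\beta(X)$ and $m_j\ge mp_j/2$ for all $j$. On this event $C^\star\in\calC_{\beta/2}(S)$.

\begin{lemma}
\label{lem:xi}
Under the hypothesis of \cref{thm:main}, $\Pr[\xi_S]\ge0.98$.
\end{lemma}
\begin{proof}
The first condition fails with probability at most $0.01$ by Markov's inequality. The second fails with probability at most $ke^{-mp_0/8}\le0.01$ by the Chernoff bound.
\end{proof}

If $\OPT_\beta(X)=0$ and $\xi_S$ holds, then $\OPT_{\beta/2}(S)=0$ and every anchor occurs in $S$. Any solution of cost zero on $S$ then contains $C^\star$, and the theorem follows. So from now on we scale the metric so that $\OPT_\beta(X)=n$.

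\begin{definition}[Good Center Sets]
A center set $C$ is \emph{good} if $\sum_jp_j\delta_j\le600$ and $\sum_l\rho_l\le600/p_0$.
\end{definition}

\begin{lemma}
\label{lem:good}
On $\xi_S$, every $C\in\calC_{\beta/2}(S)$ with $\cost(S,C)\le2\cost(S,C^\star)$ is good.
\end{lemma}
\begin{proof}
If $x_i$ is assigned to $c_l$, then both $\delta_{j(i)}$ and $\rho_l$ are at most $\dist(x_i,C)+\dist(x_i,C^\star)$. These upper bounds sum to at most $300m$. It remains to note that $a_j$ is the anchor of at least $mp_j/2$ samples, and that $c_l$ receives at least $mp_0/2$ samples.
\end{proof}

\subsection{Randomized Covering and Covering Rate}
\label{sec:rate}

In this subsection the anchors, the points $x_1,\dots,x_m$ and their nearest anchors are arbitrary and fixed. We regard $v^C$ as the vector $(v^C_{x_i})_i\in\R^m$. For $R,B>0$, let
\[
\calG(R,B):=\Big\{C:\ \sum_l\rho_l+\sum_j\delta_j\le R,\ \ \sum_i\omega_i\le B\Big\},\qquad \theta_h:=2^{-h}R\quad(h\ge0).
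\]

\begin{definition}[Randomized Covering and Covering Rate]
\label{def:rate}
A \emph{randomized covering} of $\calG(R,B)$ consists of the following, for each level $h\ge1$:
\begin{enumerate}
\item a countable set of \emph{messages}, a measure $\mu_h$ on it of total mass at most $1$, and a map $u_h$ from messages to $\R^m$, none of which depends on $C$;
\item for each $C\in\calG(R,B)$, a distribution $\nu_h^C$ on messages.
\end{enumerate}
Its \emph{length} and \emph{error} are
\[
\len_h(C):=\KL(\nu^C_h\|\mu_h),\qquad \err_h(C):=\E_{M\sim\nu^C_h}\|v^C-u_h(M)\|_2^2,
\]
with $\len_0(C):=0$ and $\err_0(C):=\|v^C\|_2^2$. A metric space has \emph{covering rate at most $\Gamma$} (for the given $k$) if, for all anchors, points and $R,B$, there are $\Gamma_1,\Gamma_2>0$ with $\Gamma_1\Gamma_2\le\Gamma$ and a randomized covering such that every $C\in\calG(R,B)$ satisfies
\[
\sum_{h\ge0}\theta_h\len_h(C)\le\Gamma_1R\qquad\text{and}\qquad\sum_{h\ge0}\frac{\err_h(C)}{\theta_h}\le\Gamma_2B.
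\]
\end{definition}

An ordinary net is the case where $\mu_h$ is uniform and $\nu_h^C$ is a point mass; the length is then the logarithm of the net size. The gain here is that different center sets may spend their length at different levels. The covering rate does not change when the metric is scaled.

\begin{lemma}[Chaining]
\label{lem:chaining}
Let $\sigma$ be uniform in $\{\pm1\}^m$. If the covering rate is at most $\Gamma$ and $\calG(R,B)\ne\emptyset$, then
\[
\E_\sigma\sup_{C\in\calG(R,B)}\ip{\sigma}{v^C}\le5\sqrt{\Gamma RB}.
\]
\end{lemma}
\begin{proof}
It suffices to bound $\E\ip{\sigma}{v^C}$ for an arbitrary choice $C=C(\sigma)$. Given $\sigma$, draw messages $M_h\sim\nu_h^C$ independently. Let $D_h:=u_h(M_h)-u_{h-1}(M_{h-1})$, where level $0$ has a single message and $u_0:=0$.

Compare the law of $(\sigma,M_{h-1},M_h)$ with the product of the uniform measure, $\mu_{h-1}$ and $\mu_h$. The divergence is $\E[\len_{h-1}+\len_h]$. Under the product measure, $\exp(t\ip{\sigma}{D_h}-t^2\|D_h\|^2/2)$ has integral at most $1$ for every $t>0$. Also $\E\|D_h\|^2\le2\E[\err_{h-1}+\err_h]$. So \eqref{eq:var} gives
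\[
\E\ip{\sigma}{D_h}\le\frac1t\E[\len_{h-1}+\len_h]+t\,\E[\err_{h-1}+\err_h].
\]
Take $t=\gamma/\theta_h$ and sum over $h\ge1$. The remainder $\E|\ip{\sigma}{v^C-u_h(M_h)}|\le\sqrt{m\theta_h\Gamma_2B}$ tends to zero, so
\[
\E\ip{\sigma}{v^C}\le\frac{3\Gamma_1R}{2\gamma}+3\gamma\Gamma_2B .
\]
The best $\gamma>0$ gives $\sqrt{18\,\Gamma_1\Gamma_2RB}$.
\end{proof}

\subsection{Proof of Main Theorem: \texorpdfstring{\cref{thm:main}}{Theorem 3.1}}
\label{sec:mainproof}

For every sample $S$, all good center sets lie in $\calG(R,B_S)$, where
\[
R:=\frac{1200}{p_0},\qquad B_S:=\cost(S,C^\star)+600\max_j\frac{m_j}{p_j}.
\]
Since $e^y-1\le2y$ on $[0,1]$, we have $\E e^{p_0m_j/p_j}=(1+p_j(e^{p_0/p_j}-1))^m\le e^{2mp_0}$. By Jensen's inequality, $\E\max_jm_j/p_j\le2m+(\ln k)/p_0\le3m$. Hence $\E B_S\le2000m$. Let
\[
\Delta:=\sup_{C\text{ good}}\Big(\frac1n\sum_{x\in X}v^C_x-\frac1m\sum_{i=1}^mv^C_{x_i}\Big).
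\]
We have $\Delta\ge0$, because $C^\star$ is good. The family of good sets does not depend on $S$, so the standard symmetrization inequality applies. Together with \cref{lem:chaining}, it gives
\[
\E\Delta\le\frac2m\E_S\E_\sigma\sup_{C\text{ good}}\sum_i\sigma_iv^C_{x_i}\le\frac{10}m\sqrt{\Gamma R\,\E B_S}=O\Big(\sqrt{\frac{\Gamma}{p_0m}}\Big).
\]
For large $c_0$ this is at most $\eps/20$. So with probability at least $0.93$, both $\xi_S$ and $\Delta\le\eps$ hold.

On this event, let $C\in\calC_{\beta/2}(S)$ satisfy $\cost(S,C)\le(1+\eps)\OPT_{\beta/2}(S)$. Then $\cost(S,C)\le(1+\eps)\cost(S,C^\star)$. Thus $C$ is good by \cref{lem:good}, and $\frac1m\sum_iv^C_{x_i}\le100\eps$. Therefore $\frac1n\sum_{x\in X}v^C_x\le101\eps$, that is, $\cost(X,C)\le(1+101\eps)\OPT_\beta(X)$. \qed

\section{Covering Rates in Various Metric Spaces}
\label{sec:spaces}

\begin{theorem}
\label{thm:various}
The covering rate of a metric space $(\calX,\dist)$ is at most some $\Gamma$, where
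\begin{itemize}
\item $\Gamma=O(\log k)$ if the space has negative type, and in particular if it is Euclidean;
\item $\Gamma=O(\ddim+\log k)$ if it has doubling dimension $\ddim$;
\item $\Gamma=O(\log|\calX|)$ if it is finite and $|\calX|>k$;
\item $\Gamma=O(r\log k)$ if it is the shortest-path metric of a finite connected graph with positive edge lengths and no $K_r$ minor, $r\ge3$. For treewidth $\tw$ one may take $r=\tw+2$.
\end{itemize}
In each case, $O(k\Gamma/(\beta\eps^2))$ uniform samples form an $\eps$-weak coreset with probability at least $0.9$.
\end{theorem}

The last sentence follows from \cref{thm:main}, as each of these bounds on the rate is $\Omega(L)$. For the rest of the section, fix the anchors and the points $x_1,\dots,x_m$. Scale the metric so that $R=1$ and $\theta_h=2^{-h}$, and assume that $\calG:=\calG(1,B)$ is nonempty.

\subsection{Skeletons}

All our messages begin with a coarse description of how $C$ differs from $C^\star$.

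\begin{definition}[Skeleton and Active Points]
The \emph{level-$h$ skeleton} of $C$ lists the $2k$ integers $\lfloor\rho_l/\theta_h\rfloor$ and $\lfloor\delta_j/\theta_h\rfloor$, together with $\pi(l)$ for each $l$ with $\rho_l\ge\theta_h$. The set of \emph{active} indices is $I_h:=\{i:\omega_i\ge\theta_h\}$.
\end{definition}

The skeleton determines $I_h$. Let $N_h(C)$ be the sum of $1+\ln(y/\theta_h)$ over those $y$ in the list $\rho_1,\dots,\rho_k,\delta_1,\dots,\delta_k$ that satisfy $y\ge\theta_h$. When we give weights of total at most $1$ to a set of objects, we call $\ln(1/\text{weight})$ the \emph{length} of an object.

\begin{lemma}
\label{lem:skeleton}
Skeletons can be given weights so that every $C\in\calG$ satisfies the following.
\begin{enumerate}
\item[(a)] Its level-$h$ skeleton has length $O(1+L\,N_h(C))$, and $\sum_h\theta_hN_h(C)\le5$.
\item[(b)] $\err_0(C)\le B$, \ $\sum_h\theta_h|I_h|\le2B$, \ and \ $\sum_h\theta_h^{-1}\sum_{i\notin I_h}(v^C_{x_i})^2\le2B$.
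\end{enumerate}
\end{lemma}
\begin{proof}
(a) Give the integer $0$ weight $1-\frac1{2k}$, an integer $t\ge1$ weight $\frac1{2kt(t+1)}$, and an anchor index weight $\frac1k$. Multiply these weights. The zeros contribute $O(1)$ to the length in total. A nonzero entry $t$, with its anchor index if it has one, contributes $O(L+\ln t)$. For $0<y\le1$,
\[
\sum_{h:\,\theta_h\le y}\theta_h\Big(1+\ln\frac y{\theta_h}\Big)\le y\sum_{t\ge0}2^{-t}\big(1+(t+1)\ln2\big)\le5y,
\]
and the $2k$ values of $y$ sum to at most $1$.

(b) By the triangle inequality, $v^C_{x_i}\le\delta_{j(i)}$ and $-v^C_{x_i}\le\min\{\dist(x_i,C^\star),\max_l\rho_l\}$. So $|v^C_{x_i}|\le\min\{\omega_i,1\}$, which gives the first bound. The other two follow from $\sum_{h:\theta_h\le\omega_i}\theta_h\le2\omega_i$ and $\sum_{h:\theta_h>\omega_i}\omega_i^2/\theta_h\le2\omega_i$.
\end{proof}

We always estimate inactive coordinates by $0$. By part (b), only the error on $I_h$ remains to be bounded.

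\subsection{Euclidean Space and Metrics of Negative Type}

We first prove three lemmas about maxima of affine functions. For a finite nonempty set $J$, a vector $g\in\R^J$ and $\tau,y\ge0$, define
\[
\Lambda_g(\tau):=\ln\sum_{s\in J}e^{\tau g_s},\qquad
\gap_g(\tau):=\max g-\Lambda_g'(\tau),\qquad
\Psi_g(y):=\inf_{\tau>0}\big(\gap_g(\tau)+y\tau\big).
\]
The function $\Lambda_g$ is convex, and $\Lambda_g'(\tau)$ is an average of the entries of $g$. So $\gap_g$ is continuous, nonnegative and nonincreasing. The function $\Psi_g$ is nondecreasing.

\begin{lemma}[Total Cost of Locating a Maximum]
\label{lem:budget}
Let $y_0>0$ and $y_h:=2^{-h}y_0$. Then $\sum_{h\ge1}\Psi_g(y_h)^2/y_h\le16\ln|J|$.
\end{lemma}
\begin{proof}
For every $\tau$ we have $\int_0^\tau\gap_g=\tau\max g-\Lambda_g(\tau)+\ln|J|\le\ln|J|$. If $\gap_g(0)=0$, then $\Psi_g\equiv0$. Otherwise let $\tau_h>0$ solve $\gap_g(\tau_h)=y_h\tau_h$, so that $\Psi_g(y_h)\le2y_h\tau_h$. The triangles
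\[
\{(\tau,z):0<\tau\le\tau_h,\ y_h\tau/2<z\le y_h\tau\},\qquad h\ge1,
\]
are disjoint and lie under the graph of $\gap_g$. Their areas are $y_h\tau_h^2/4$. Hence $\sum_hy_h\tau_h^2\le4\ln|J|$, and the claim follows.
\end{proof}

Let $H$ be a finite-dimensional Euclidean space. A \emph{kernel} $P$ assigns to each $V\in H$ a countably supported distribution $P(V,\cdot)$ on $H$. Given $W\in H$ and $\lambda>0$, call a countably supported distribution $\nu$ on $H$ \emph{$(P,\lambda,W)$-stable} if
\[
\E_{V\sim\nu}\,\E_{V'\sim P(V,\cdot)}\exp\big(\lambda\|W-V\|^2-\lambda\|W-V'\|^2\big)\le2 .
\]
In words, one step of $P$ does not bring a typical $V$ much closer to $W$.

\begin{lemma}[Stable Distributions Predict Maxima]
\label{lem:kernel}
Let $\lambda>0$. For each $i$ in a finite set $I$, let $G_i:H\to\R^{J_i}$ be an affine map, $G_i(V)_s=o_{is}+\ip{z_{is}}{V}$, and let $b_i:=\max_s\|z_{is}\|$. There is a kernel $P$, depending only on $\lambda$ and the maps $G_i$, with the following property. If $\nu$ is $(P,\lambda,W)$-stable and $g_i\in\R^{J_i}$ satisfies $\|g_i-G_i(W)\|_\infty\le\eta_i$ for each $i$, then
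\[
\E_{V\sim\nu}\sum_{i\in I}\big(\max g_i-\max G_i(V)\big)^2\le O(1)\sum_{i\in I}\Big(\eta_i^2+\frac{b_i^2}\lambda+\Psi_{g_i}\big(b_i^2/\lambda\big)^2\Big).
\]
\end{lemma}
\begin{proof}
An index with $b_i=0$ contributes at most $\eta_i^2$, so we discard such indices. If none remain, any kernel works. A step of $P$ from $V$ first picks $i$ with probability proportional to $b_i^2$. Put $\tau_t:=t\sqrt\lambda/b_i$ for integers $t\ge1$. The step then makes one of two moves, each with probability $1/2$.
\begin{enumerate}
\item Take the first $s$ that maximizes $G_i(V)_s$, and go to $V-\frac{\tau_1}{2\lambda}z_{is}$.
\item Draw $t\ge1$ with probability $2^{-t}$, draw $s$ with probability proportional to $e^{\tau_tG_i(V)_s}$, and go to $V\pm\frac{\tau_t}{2\lambda}z_{is}$ with a uniform sign.
\end{enumerate}
Let $Y_i(V)$ be the inner expectation in the definition of stability, conditioned on picking $i$. Let $\zeta_i(V):=\max\{0,\ln Y_i(V)\}$. Since $\zeta_i^2\le Y_i$, stability gives
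\begin{equation}
\label{eq:zeta}
\sum_ib_i^2\,\E_\nu\zeta_i^2\le2\sum_ib_i^2 .
\end{equation}

Fix $i$ and $V$, and drop the index $i$. Write $\hat g:=G(V)$ and $\tilde g:=G(W)$, so that $\tilde g_s-\hat g_s=\ip{z_s}{W-V}$. For $V'=V\pm\frac{\tau_t}{2\lambda}z_s$,
\begin{equation}
\label{eq:progress}
\lambda\|W-V\|^2-\lambda\|W-V'\|^2\ge\pm\tau_t(\tilde g_s-\hat g_s)-t^2/4 .
\end{equation}
The first move therefore gives $Y\ge\frac12\exp(\tau_1(\max\hat g-\max\tilde g)-\frac14)$, and so
\begin{equation}
\label{eq:over}
\max\hat g-\max g\le\eta+(\zeta+1)\,b/\sqrt\lambda .
\end{equation}

Now consider the second move with a fixed $t$. For its distribution of $s$,
\[
\E_se^{\tau_t(\tilde g_s-\hat g_s)}=e^{\Lambda_{\tilde g}(\tau_t)-\Lambda_{\hat g}(\tau_t)},
\]
and by Jensen's inequality $\E_se^{-\tau_t(\tilde g_s-\hat g_s)}$ is at least the reciprocal of this number. Using the better of the two signs in \eqref{eq:progress}, we obtain
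\[
Y\ge2^{-t-2}\exp\big(|\Lambda_{\tilde g}(\tau_t)-\Lambda_{\hat g}(\tau_t)|-t^2/4\big).
\]
Since also $|\Lambda_g(\tau)-\Lambda_{\tilde g}(\tau)|\le\tau\eta$, it follows that
\[
|\Lambda_g(\tau_t)-\Lambda_{\hat g}(\tau_t)|\le\zeta+3t^2+\tau_t\eta\qquad\text{for all }t\ge1.
\]
Apply this at $t$ and at $2t$, and use the convexity of $\Lambda_g$:
\[
\tau_t\max\hat g\ge\Lambda_{\hat g}(2\tau_t)-\Lambda_{\hat g}(\tau_t)\ge\tau_t\Lambda_g'(\tau_t)-2\zeta-15t^2-3\tau_t\eta .
\]
Thus $\max g-\max\hat g\le\gap_g(\tau_t)+3\eta+(2\zeta+15t)\,b/\sqrt\lambda$. Given any $\tau>0$, take $t=\lceil\tau b/\sqrt\lambda\rceil$. Then $\gap_g(\tau_t)\le\gap_g(\tau)$ and $tb/\sqrt\lambda\le\tau b^2/\lambda+b/\sqrt\lambda$. Taking the infimum over $\tau$ and combining with \eqref{eq:over},
\[
|\max g-\max\hat g|\le15\,\Psi_g(b^2/\lambda)+3\eta+(2\zeta+15)\,b/\sqrt\lambda .
\]
Square this, sum over $i$, take the expectation over $V$, and apply \eqref{eq:zeta}.
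\end{proof}

\begin{lemma}[Stable Distributions Have Small Total Length]
\label{lem:gibbs}
Let $P_1,P_2,\dots$ be kernels, and let $\lambda_h=2^h\lambda_0$ with $\lambda_0\ge1$. Let $\bar\mu_0$ be the point mass at $0$, and let $\bar\mu_h:=\sum_{t\ge0}2^{-t-1}\bar\mu_{h-1}P_h^t$. For $W\in H$ with $\|W\|\le1$, define
\[
\bar\nu_h(V):=Z_h^{-1}e^{-\lambda_h\|W-V\|^2}\bar\mu_h(V),
\]
where $Z_h$ is the normalizing constant. Then $\bar\nu_h$ is $(P_h,\lambda_h,W)$-stable for every $h\ge1$, and $\sum_{h\ge1}\KL(\bar\nu_h\|\bar\mu_h)/\lambda_h\le4$.
\end{lemma}
\begin{proof}
By construction, $\bar\mu_h=\frac12\bar\mu_{h-1}+\frac12\bar\mu_hP_h$. Integrate $e^{-\lambda_h\|W-V\|^2}$ against the inequality $\bar\mu_hP_h\le2\bar\mu_h$ and divide by $Z_h$. The result is exactly the stability condition.

Let $\kappa_h:=\KL(\bar\nu_h\|\bar\mu_h)$ and $\Phi_h:=\E_{\bar\nu_h}\|W-V\|^2$. Both are nonnegative and finite, and $\kappa_h+\lambda_h\Phi_h=-\ln Z_h$. From $\bar\mu_h\ge\frac12\bar\mu_{h-1}$ and \eqref{eq:var},
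\[
-\ln Z_h\le\ln2-\ln\int e^{-\lambda_h\|W-V\|^2}d\bar\mu_{h-1}\le\ln2+\kappa_{h-1}+\lambda_h\Phi_{h-1}.
\]
Dividing by $\lambda_h=2\lambda_{h-1}$ gives
\[
\frac{\kappa_h}{\lambda_h}-\frac12\cdot\frac{\kappa_{h-1}}{\lambda_{h-1}}\le\frac{\ln2}{\lambda_h}+\Phi_{h-1}-\Phi_h .
\]
Sum over any initial range of $h\ge1$. As $\kappa_0=0$ and $\Phi_0\le1$, we get $\frac12\sum_h\kappa_h/\lambda_h\le\ln2+1\le2$.
\end{proof}

\begin{proof}[Proof of \cref{thm:various} for negative type]
Translate $\phi$ so that $\phi(a_1)=0$. Let $H_0$ be the span of all the $\phi(x_i)$ and $\phi(a_j)$. A \emph{slot} is a pair $s=(j,l)\in[k]^2$, and $H$ is the orthogonal sum of one copy of $H_0$ for each slot. Indices with $\omega_i=0$ are never active, and we ignore them.

\paragraph{Costs as Maxima of Affine Functions}
Fix $C\in\calG$. For a slot $s=(j,l)$ with $j=\pi(l)$, let $W_s$ be the projection of $\phi(c_l)-\phi(a_j)$ onto $H_0$, and let $d_s:=\rho_l$. For every other slot, let $W_s:=0$ and $d_s:=\delta_j$. Then $W=(W_s)_s\in H$ has $\|W\|^2\le\sum_l\rho_l\le1$. Let $z_{is}\in H$ equal $2(\phi(x_i)-\phi(a_j))$ in block $s$ and zero elsewhere. Define
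\[
g_{is}:=\dist(x_i,C^\star)-\dist(x_i,a_j)-d_s+\ip{z_{is}}{W}.
\]
If $j=\pi(l)$, expanding $\|\phi(x_i)-\phi(c_l)\|^2$ shows that $g_{is}=\dist(x_i,C^\star)-\dist(x_i,c_l)$. Otherwise $g_{is}\le-v^C_{x_i}$, because $\dist(x_i,C)\le\dist(x_i,a_j)+\delta_j$.

If $c_l$ is nearest to $x_i$, then $\dist(x_i,c_l)\le2\omega_i$ and $\rho_l\le3\omega_i$, so $\dist(x_i,a_{\pi(l)})\le5\omega_i$. Let $\bar\omega_i$ be the smallest integer power of $2$ that exceeds $\omega_i$. Put $J_i:=\{(j,l):\dist(x_i,a_j)\le5\bar\omega_i\}$ and $g_i:=(g_{is})_{s\in J_i}$. Then
\begin{equation}
\label{eq:max}
-v^C_{x_i}=\max g_i,\qquad\text{and}\qquad\|z_{is}\|^2\le40\,\omega_i\ \text{ for }s\in J_i .
\end{equation}

For $i\in I_h$, the level-$h$ skeleton determines $\bar\omega_i$, and hence $J_i$. Indeed, either $\delta_{j(i)}\ge\theta_h$ and the skeleton locates it between consecutive powers of $2$, or $\omega_i=\dist(x_i,C^\star)$. The skeleton also determines numbers $\hat d_s$ with $|\hat d_s-d_s|\le\theta_h$. Take $\hat d_s:=\theta_h\lfloor\rho_l/\theta_h\rfloor$ if $\rho_l\ge\theta_h$ and $j=\pi(l)$, and $\hat d_s:=\theta_h\lfloor\delta_j/\theta_h\rfloor$ otherwise. The only case to check is $j=\pi(l)$ with $\rho_l<\theta_h$. There $\delta_j\le\rho_l<\theta_h$, so $\hat d_s=0$.

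\paragraph{Splitting the Spectrum}
Let $E$ be the span of the $\phi(a_j)$, so $\dim E\le k-1$, and let $\Pi_E$ be the orthogonal projection onto it. Let $x_i^\perp:=\phi(x_i)-\Pi_E\phi(x_i)$. Then $\|x_i^\perp\|^2\le\dist(x_i,C^\star)\le\omega_i$. On $H_0$, define
\[
Q:=\Pi_E+\frac1B\sum_{i=1}^mx_i^\perp(x_i^\perp)^{\mathsf T}.
\]
This operator does not depend on $C$. Its eigenvalues $q_\alpha$ lie in $[0,1]$ and sum to at most $k$, and it is the identity on $E$. Fix an orthonormal eigenbasis, and write $V_{s\alpha}$ for the coordinates of $V\in H$. For $s\in J_i$, splitting $z_{is}$ along $E^\perp$ and $E$ gives
\[
\ip{z_{is}}{V}^2\le8\ip{x_i^\perp}{V_s}^2+80\,\omega_i\|\Pi_EV_s\|^2 .
\]
Bounding the maximum over slots by the sum of the right-hand sides, we obtain
\begin{equation}
\label{eq:Q}
\sum_i\max_{s\in J_i}\ip{z_{is}}{V}^2\le80B\sum_{s,\alpha}q_\alpha V_{s\alpha}^2\qquad\text{for all }V\in H.
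\end{equation}

Let $T:=(2k)^6$. At level $h$, call $\alpha$ \emph{small} if $q_\alpha\le\theta_h$, \emph{large} if $q_\alpha>T\theta_h$, and \emph{medium} otherwise. We drop the small coordinates of $W$, round the large ones, and use the random walk for the medium ones. Let $\Pi_h$ be the projection onto the medium coordinates, in $H_0$ and in each block of $H$. Obtain $W^{(h)}$ from $W$ by rounding each large coordinate toward zero to a multiple of $\theta_h/\sqrt{q_\alpha}$, and setting all other coordinates to zero. The residual $U^{(h)}:=W-W^{(h)}-\Pi_hW$ satisfies
\begin{equation}
\label{eq:residual}
\sum_h\frac1{\theta_h}\sum_{s,\alpha}q_\alpha\big(U^{(h)}_{s\alpha}\big)^2
\le\sum_{s,\alpha}W_{s\alpha}^2\sum_{h:\,\theta_h\ge q_\alpha}\frac{q_\alpha}{\theta_h}+k^2\sum_\alpha\sum_{h:\,\theta_h<q_\alpha/T}\theta_h
\le2+\frac{2k^3}T\le3 .
\end{equation}

The vector $W^{(h)}$ is described by one integer $t$ for each slot $s$ and large $\alpha$, with $|t|\le\frac{q_\alpha}{\theta_h}\cdot\frac{|W_{s\alpha}|}{\sqrt{q_\alpha}}$. Give $t\in\mathbb Z$ the weight $\frac1{3(1+|t|)^2}$; these weights sum to less than $1$. Since $\ln(1+xy)\le\sqrt x+1+y^2$ for $x,y\ge0$, the integer has length $O(\sqrt{q_\alpha/\theta_h}+W_{s\alpha}^2/q_\alpha)$. Summing geometric series over the levels with $\theta_h<q_\alpha/T$,
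\begin{equation}
\label{eq:large}
\sum_h\theta_h\cdot\big(\text{length of }W^{(h)}\big)=O\Big(\sum_{s,\alpha}\Big(\frac{q_\alpha}{\sqrt T}+\frac{W_{s\alpha}^2}T\Big)\Big)=O(1).
\end{equation}

\paragraph{The Covering}
Let $A_h$ list the skeletons of $C$ and the vectors $W^{(h')}$ at all levels $1\le h'\le h$. Its weight is the product of their weights. Only countably many values of $A_h$ occur. For $i\in I_h$ and $s=(j,l)\in J_i$, put
\[
G_{i,h}(V)_s:=\dist(x_i,C^\star)-\dist(x_i,a_j)-\hat d_s+\ip{z_{is}}{W^{(h)}}+\ip{\Pi_hz_{is}}{V}.
\]
These affine maps are determined by $A_h$. Let $\lambda_h:=L/\theta_h$, and let $P_h$ be the kernel that \cref{lem:kernel} provides for $\lambda_h$ and $(G_{i,h})_{i\in I_h}$. Define $\bar\mu_h$ and $\bar\nu_h$ by \cref{lem:gibbs}. Note that $\bar\mu_h$ depends on $C$ only through $A_h$, which determines $P_1,\dots,P_h$.

A level-$h$ message is a pair $(A_h,V)$ with $V$ in the support of $\bar\mu_h$. Its $\mu_h$-measure is the weight of $A_h$ times $\bar\mu_h(V)$. The distribution $\nu_h^C$ uses the true $A_h$ and draws $V\sim\bar\nu_h$. The vector $u_h(A_h,V)$ equals $-\max G_{i,h}(V)$ for $i\in I_h$, and zero elsewhere.

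\paragraph{Bounded Length}
The quantity $\len_h(C)$ is the length of $A_h$ plus $\KL(\bar\nu_h\|\bar\mu_h)$. Since $\sum_{h\ge h'}\theta_h=2\theta_{h'}$, repeating the earlier levels in $A_h$ costs only a factor $2$ in the weighted sum. So \cref{lem:skeleton}(a) and \eqref{eq:large} give $\sum_h\theta_h\cdot(\text{length of }A_h)=O(L)$. By \cref{lem:gibbs}, $\sum_h\theta_h\KL(\bar\nu_h\|\bar\mu_h)\le4L$. Hence $\sum_h\theta_h\len_h(C)=O(L)$.

\paragraph{Bounded Error}
We have $g_{is}-G_{i,h}(W)_s=\hat d_s-d_s+\ip{z_{is}}{U^{(h)}}$. So \cref{lem:kernel} applies to $\bar\nu_h$ with
\[
\eta_{i,h}:=\theta_h+\max_{s\in J_i}|\ip{z_{is}}{U^{(h)}}|,\qquad b_{i,h}:=\max_{s\in J_i}\|\Pi_hz_{is}\| .
\]
By \eqref{eq:max}, it bounds the error on $I_h$. We divide each of its three terms by $\theta_h$ and sum over $h$.

First, $\sum_h\theta_h^{-1}\sum_{i\in I_h}\eta_{i,h}^2=O(B)$, by \cref{lem:skeleton}(b), \eqref{eq:Q} and \eqref{eq:residual}.

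Second, $\Pi_h$ is a spectral projection of $Q$. It therefore preserves $E^\perp$, and on $E$ it is either the identity or zero. Thus
\[
b_{i,h}^2\le4\|\Pi_hx_i^\perp\|^2+40\,\omega_i\cdot\mathbf 1[\theta_h<1\le T\theta_h].
\]
Any eigenvalue is medium at no more than $1+\log_2T=O(L)$ levels. So $\sum_hb_{i,h}^2=O(L\omega_i)$, and $\sum_h\theta_h^{-1}b_{i,h}^2/\lambda_h=O(\omega_i)$.

Third, $b_{i,h}^2/\lambda_h\le y_h:=40\,\omega_i\theta_h/L$ by \eqref{eq:max}. The vector $g_i$ does not depend on $h$, so \cref{lem:budget} gives
\[
\sum_h\frac{\Psi_{g_i}(b_{i,h}^2/\lambda_h)^2}{\theta_h}\le\frac{40\,\omega_i}L\sum_h\frac{\Psi_{g_i}(y_h)^2}{y_h}\le\frac{40\,\omega_i}L\cdot16\ln(k^2)=O(\omega_i).
\]

Sum over $i$, and add the inactive coordinates and level $0$ using \cref{lem:skeleton}(b). We get $\sum_h\err_h(C)/\theta_h=O(B)$. So the covering rate is $O(L)$.
\end{proof}

\subsection{Doubling and Finite Metric Spaces}

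In the remaining spaces it is enough to cover one center at a time. For a function $f$ on a finite nonempty sequence $Y$, write $\|f\|_{q,Y}:=(\frac1{|Y|}\sum_{x\in Y}|f(x)|^q)^{1/q}$.

\begin{lemma}
\label{lem:one}
Let $q:=2L$ and $D\ge0$. Suppose that for every $Y$, every $a\in\calX$, every $\theta>0$ and every $t\ge2$, there is a family of at most $t^D$ functions on $Y$ with the following property: whenever $\dist(c,a)\le t\theta$, some member $f$ has $\|f-\dist(\cdot,c)\|_{q,Y}\le\theta$. Then the covering rate is $O(D+L)$.
\end{lemma}
\begin{proof}
The level-$h$ message is deterministic and starts with the skeleton. If $I_h\ne\emptyset$, it also names, for each $l$ with $\rho_l\ge\theta_h$, an approximation $f_l$ of $\dist(\cdot,c_l)$. This is taken from the family for $Y=(x_i)_{i\in I_h}$, $a=a_{\pi(l)}$, $\theta=\theta_h$ and $t=\lfloor\rho_l/\theta_h\rfloor+1$, which the skeleton determines. With uniform weights on each family, the length is $O(1+(D+L)N_h(C))$. By \cref{lem:skeleton}(a), $\sum_h\theta_h\len_h(C)=O(D+L)$.

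Let $C_h:=\{a_j:\delta_j<\theta_h\}\cup\{c_l:\rho_l\ge\theta_h\}$. Every point of $C_h$ is within $\theta_h$ of $C$. Conversely, if $\rho_l<\theta_h$, then $\delta_{\pi(l)}<\theta_h$, so $c_l$ is within $\theta_h$ of $a_{\pi(l)}\in C_h$. Hence $|\dist(x,C_h)-\dist(x,C)|\le\theta_h$ for all $x$.

For $i\in I_h$, estimate $v^C_{x_i}$ by $\dist(x_i,C_h)-\dist(x_i,C^\star)$, with $f_l(x_i)$ used in place of $\dist(x_i,c_l)$. This replacement adds an error of at most $F:=\max_l|f_l-\dist(\cdot,c_l)|$, and $\|F\|_{2,Y}\le\|F\|_{q,Y}\le k^{1/q}\theta_h\le2\theta_h$. So the squared error on $I_h$ is at most $9|I_h|\theta_h^2$. By \cref{lem:skeleton}(b), $\sum_h\err_h(C)/\theta_h=O(B)$.
\end{proof}

\begin{proof}[Proof of \cref{thm:various} for doubling and finite metrics]
Doubling dimension $\ddim$ means that every ball is covered by $2^{\ddim}$ balls of half the radius. So a ball of radius $t\theta$ is covered by $2^{\ddim\lceil\log_2t\rceil}\le t^{2\ddim}$ balls of radius $\theta$. The distance functions of their centers satisfy \cref{lem:one} with $D=2\ddim$. In a finite metric we use all $|\calX|$ distance functions, and $D=\log_2|\calX|$.
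\end{proof}

\subsection{Shortest-path Metric of a Graph with an Excluded Minor}

The \emph{pseudo-dimension} of a family $\mathcal F$ of real functions is the largest $N$ for which there are points $w_1,\dots,w_N$ and thresholds $t_1,\dots,t_N$ such that the sets $\{i:f(w_i)\le t_i\}$, $f\in\mathcal F$, include every subset of $[N]$. We use two published results.

\begin{theorem}[\cite{BT15}]
\label{thm:BT}
In an unweighted graph with no $K_r$ minor, the family of all balls has VC dimension at most $r-1$.
\end{theorem}

\begin{theorem}[\cite{Hau95}]
\label{thm:Hau}
Let $\mathcal F$ be a family of $[0,1]$-valued functions of pseudo-dimension at most $N$, and let $\alpha\in(0,1]$. For every probability measure, $\mathcal F$ has a subfamily of size at most $e(N+1)(2e/\alpha)^N$ that is an $\alpha$-cover in $L_1$.
\end{theorem}

Bounds like the following are known (see, e.g.,~\cite{KZ25}). We include a short derivation.

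\begin{lemma}
\label{lem:pdim}
In a finite connected graph with positive edge lengths and no $K_r$ minor, $r\ge3$, the family $\{\dist(\cdot,c):c\in\calX\}$ has pseudo-dimension at most $r-1$.
\end{lemma}
\begin{proof}
Take points $w_i$ and thresholds $t_i$ that realize all subsets of $[N]$. Increase the thresholds slightly, so that none equals a distance. We may then perturb the lengths and thresholds to be rational, and scale them to be integers. Subdivide all edges into unit edges. Fix an integer $M>\max_it_i$, and attach to each $w_i$ a new path of length $M-t_i$ ending at a vertex $w_i'$. These operations create no $K_r$ minor. For an original vertex $c$, we have $\dist(w_i',c)\le M$ if and only if $\dist(w_i,c)\le t_i$. So balls shatter $\{w_1',\dots,w_N'\}$, and $N\le r-1$ by \cref{thm:BT}.
\end{proof}

\begin{proof}[Proof of \cref{thm:various} for graph metrics]
Fix $Y,a,\theta,t$ as in \cref{lem:one}. For $\dist(c,a)\le t\theta$, the functions
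\[
\frac{\dist(\cdot,c)-\dist(\cdot,a)+t\theta}{2t\theta}
\]
take values in $[0,1]$. Their pseudo-dimension is at most $r-1$, by \cref{lem:pdim}. Apply \cref{thm:Hau} to the uniform measure on $Y$ with $\alpha=(2t)^{-q}$. Since $\|f\|_{q,Y}^q\le\|f\|_{1,Y}$ when $|f|\le1$, the resulting cover has accuracy $1/(2t)$ in $\|\cdot\|_{q,Y}$. Its size is $t^{O(rL)}$. Undoing the normalization, \cref{lem:one} applies with $D=O(rL)$.
\end{proof}

\section{Lower Bounds}
\label{sec:lb}

An algorithm knows the metric space and the parameters $k,\beta,\eps$. The dataset is an array of $n$ points, and one query reveals one entry. Queries may be adaptive and randomized. Call the algorithm \emph{correct} if, on every $\beta$-balanced dataset, it outputs a $(1+\eps)$-approximate \kMedian solution with probability at least $3/4$.

\begin{theorem}
\label{thm:lb}
Let $k\ge2$, $\beta\in(0,1/2]$ and $\eps\in(0,1/40]$. The following hold for infinitely many $n$.
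\begin{enumerate}
\item[(a)] In any metric space that contains an isometric copy of $\{0,1,\dots,k\}\subset\R$, a correct algorithm needs $\Omega\big(\frac{k\log k}{\beta\eps^2}\big)$ queries.
\item[(b)] For every integer $D\ge6$, there is a graph metric with at most $2^{D+1}+k$ points, doubling dimension at most $D+1$ and treewidth at most $2D$, in which a correct algorithm needs $\Omega\big(\frac{kD}{\beta\eps^2}\big)$ queries.
\end{enumerate}
\end{theorem}

These two parts give the last column of \cref{tab:results}. The space $\{0,\dots,k\}$ is a path and has doubling dimension at most $2$, so (a) supplies the $\log k$ term in every row. For spaces with at most $N$ points, where $N>k$, use (a) if $N\le k^2+2^8$, and otherwise use (b) with the largest admissible $D$.

Both parts rest on the following form of Fano's inequality. We identify a distribution having rational probabilities with the datasets that have these proportions, and we divide costs by $n$.

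\begin{lemma}
\label{lem:fano}
Let $(\mathcal P_y)_{y\in\mathcal Y}$ be a finite family of $\beta$-balanced distributions with finite support and rational probabilities. Suppose that $\chi^2(\mathcal P_y\|\mathcal P_0)\le\gamma$ for some distribution $\mathcal P_0$ and all $y$. Suppose also that every center set is $(1+\eps)$-approximate for at most a $1/N$ fraction of the $y$, where $N\ge2$. Then, for infinitely many $n$, a correct algorithm needs $\Omega(\gamma^{-1}\log N)$ queries.
\end{lemma}
\begin{proof}
Let $n$ be a large multiple of all the denominators. Choose $y$ uniformly, and arrange the dataset $\mathcal P_y$ in random order. We may assume that the algorithm reads exactly $m\le\gamma^{-1}\ln N$ distinct entries. The answers form a sample without replacement, whose law is within total variation distance $m^2/n$ of $\mathcal P_y^{m}$. So for large $n$, the algorithm succeeds with probability at least $2/3$ when its answers are drawn from $\mathcal P_y^m$. When they are drawn from $\mathcal P_0^m$, its output is independent of $y$, and it succeeds with probability at most $1/N$.

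Let $\kl$ denote the binary divergence. By the data processing inequality and $\KL\le\chi^2$,
\[
m\gamma\ge\kl\big(\tfrac23\,\big\|\,\tfrac1N\big)\ge\max\big\{\kl\big(\tfrac23\,\big\|\,\tfrac12\big),\ \tfrac23\ln N-\ln2\big\}=\Omega(\log N).\qedhere
\]
\end{proof}

Fix rational numbers $p\in[\frac\beta k,\frac{4\beta}{3k}]$ and $\eta\in[10\eps,20\eps]$. Then $(k+1)p\le1$ and $\eta\le1/2$.

\subsection{A Lower Bound on the Line}

\begin{proof}[Proof of \cref{thm:lb}(a)]
Let $\mathcal P_0$ put mass $p$ on each of $1,\dots,k$, and mass $1-kp\ge p$ on $0$. For $y\in[k]$, obtain $\mathcal P_y$ by moving mass $\eta p$ from $y$ to $0$. Then $\chi^2(\mathcal P_y\|\mathcal P_0)\le2\eta^2p$.

For any set $C$ of $k$ centers, two of the $k+1$ locations share a nearest center. So $\sum_{j=0}^k\dist(j,C)\ge1$, and the cost of $C$ under $\mathcal P_y$ is at least
\[
(1-\eta)p+\eta p\sum_{j\ne y}\dist(j,C).
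\]
The solution $\{0,\dots,k\}\setminus\{y\}$ costs $(1-\eta)p$ and is therefore optimal. Each of its clusters has mass at least $p$, so $\mathcal P_y$ is $\beta$-balanced.

A $(1+\eps)$-approximate $C$ must have $\sum_{j\ne y}\dist(j,C)\le\eps/\eta\le1/10$, and hence $\dist(y,C)\ge9/10$. Thus $C$ determines $y$. Apply \cref{lem:fano} with $N=k$.
\end{proof}

\subsection{A Lower Bound in Terms of the Dimension}

\begin{proof}[Proof of \cref{thm:lb}(b)]
The graph has vertices $w_{t,s}$ for $t\in[D]$ and $s\in\{\pm1\}$, and vertices $c_y$ for $y\in\{\pm1\}^D$. Join $c_y$ to $w_{t,s}$ by an edge of length $2$ if $y_t=s$, and of length $3$ otherwise. Add a path $w_{1,1},o_1,\dots,o_{k-1}$ with edges of length $10$.

The bags consisting of all the $w_{t,s}$ and one $c_y$, together with the edges of the path, show that the treewidth is at most $2D$. Any ball is covered by $2^D+2D+4\le2^{D+1}$ balls of half the radius: one for each $c_y$ and $w_{t,s}$, and four for the vertices $o_j$.

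Let $\mathcal P_y$ put mass $p(1+\eta sy_t)/(2D)$ on $w_{t,s}$, and mass $(1-p)/(k-1)\ge p$ on each $o_j$. Define $\mathcal P_0$ in the same way with $\eta=0$. Then $\chi^2(\mathcal P_y\|\mathcal P_0)=\eta^2p$. There are three kinds of solutions.
\begin{itemize}
\item A solution that omits some $o_j$ costs at least $10p$.
\item The solution $\{w_{t,s},o_1,\dots,o_{k-1}\}$ costs at least $4p(1-1/D)\ge3p$.
\item The solution $\{c_{y'},o_1,\dots,o_{k-1}\}$ costs exactly $p\big(\frac52-\frac{\eta\ip{y}{y'}}{2D}\big)$.
\end{itemize}
So the third kind with $y'=y$ is optimal, and $\mathcal P_y$ is $\beta$-balanced. Since $\eta\ge10\eps$, a $(1+\eps)$-approximation costs at most $p(\frac52-\frac\eta4)$. It is therefore of the third kind, with $\ip{y}{y'}\ge D/2$. By Hoeffding's inequality, a fixed $y'$ satisfies this for at most an $e^{-D/8}$ fraction of the $y$. Apply \cref{lem:fano} with $N=e^{D/8}\ge2$.
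\end{proof}

\end{document}
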